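\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic stability on non-minimal ruled surfaces]
{A short proof of symplectic stability on non-minimal ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
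We give a short proof of the theorem of Buse and Li on the stability of
$\Symp(M,\w)\cap\Diff_0(M)$, where $M$ is the one-point blow-up of an
irrational ruled surface. One convexity argument replaces the case-by-case
inflation, and the inflation lemma itself is proved directly. The argument
reaches more chambers, and more homotopy groups across each wall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the way in which the symplectomorphism group of a blown-up
ruled surface changes with the cohomology class of the form.

Fix $g\ge1$ and let $M=(\Sigma_g\times S^2)\#\overline{\CC P^2}$. Write
$B,F,E$ for the classes of the base, the fiber and the exceptional sphere,
and $u=[\mu,1,c]$ for the cohomology class with values $\mu,1,c$ on them.
For a symplectic form $\w$ put
\[
G_\w=\Symp(M,\w)\cap\Diff_0(M).
\]
Cohomologous symplectic forms on $M$ are diffeomorphic
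\cite{LLruled,LL01,McD98}. Up to isomorphism, $G_\w$ therefore depends only
on $u=[\w]$, and we call it $G_u$. As in \cite{BL}, this uniqueness theorem
serves to define the notation. We make no other use of it.

For rational ruled surfaces, McDuff \cite{McD01} showed that the
corresponding group keeps its homotopy type until the class crosses one of a
discrete set of walls. Buse \cite{Bus} treated minimal ruled surfaces of
positive genus, and Anjos, Li, Li and Pinsonnault \cite{ALLP} treated small
rational surfaces. Buse and Li \cite{BL} conjectured the same behavior for
all blow-ups of ruled surfaces, and proved it for $M$ when $\mu>g$. Partial
results for several blow-ups are in \cite{BL2}.

\subsection{Statement of the results}

The normalized symplectic cone of $M$ is given by $0<c<1$ and $2\mu>c^2$.
The walls on which some $B-kF$ or $B-kF-E$ has zero area cut it into the
chambers
\[
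\Delta_{2k}=\{k-1+c<\mu\le k\},\qquad \Delta_{2k+1}=\{k<\mu\le k+c\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.3cm,y=1.9cm]
\draw[dashed] (0,0)--(4.3,0) node[right]{$c=0$};
\draw[dashed] (0.5,1)--(4.3,1) node[right]{$c=1$};
\draw[dotted,thick,domain=0:1,variable=\t] plot ({\t*\t/2},{\t});
\foreach \k in {1,2,3,4}{
  \draw (\k,0) node[below]{$\mu=\k$} -- (\k,1);
  \draw (\k-1,0)--(\k,1);}
\foreach \x/\m in {0.72/2,1.72/4,2.72/6,3.72/8}
  \node at (\x,0.28) {$\Delta_{\m}$};
\foreach \x/\m in {1.28/3,2.28/5,3.28/7}
  \node at (\x,0.72) {$\Delta_{\m}$};
\node at (0.54,0.78) {$\Delta_1$};
\end{tikzpicture}
\caption{The chambers. Each contains its right-hand wall.}
\end{figure}

\begin{thm}\label{main}
Let $u\in\Delta_m$ and $u'\in\Delta_{m'}$, where $m'\ge m\ge g+1$.
\begin{enumerate}
\item If $m=m'$, then $G_u$ and $G_{u'}$ have the same weak homotopy type,
and $\pi_i(G_u)\cong\pi_i(G_{u'})$ for all $i\ge0$.
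\item In general, $\pi_i(G_u)\cong\pi_i(G_{u'})$ for $0\le i\le 2m+2g-5$.
\end{enumerate}
\end{thm}

This contains the main theorem of Buse and Li.

\begin{cor}[{\cite[Theorem 1.2]{BL}}]\label{BLthm}
Let $g\ge1$ and $u=[\mu,1,c]$.
\begin{enumerate}
\item If $\mu>g$ and $u'$ lies in the chamber of $u$, then
$\pi_i(G_u)\cong\pi_i(G_{u'})$ for all $i\ge0$.
\item If $u'=[\mu+\eps,1,c]$ with $\eps>0$, then
$\pi_i(G_u)\cong\pi_i(G_{u'})$ for $0\le i\le2\lfloor\mu\rfloor-2g$.
\end{enumerate}
\end{cor}

In Theorem \ref{main} the lower bound on $\mu$ drops from $g$ to about
$g/2$, and the range of degrees extends at least to
$4\lfloor\mu\rfloor+2g-5$.

\subsection{Method of proof and earlier work}

We keep the framework of Kronheimer \cite{Kro} and McDuff \cite{McD01}. It
reduces the problem to deciding which almost complex structures $J$ are
tamed by a form in class $u$. In \cite{BL} this is done stratum by stratum,
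with eleven inflation moves, three of them zig-zags. That proof also quotes
the inflation theorems of \cite{McD01,Bus}, the comparison of tame and
compatible cones \cite{LZ}, and Zhang's fibration theorem \cite{ZhaMod}.

We need none of these, and no stratification. Every $J$ has three embedded
curves, namely a section and spheres in the classes $E$ and $F-E$. The class
$u$ is a positive combination of the three. By convexity, such a class
contains a taming form as soon as it is positive on each of the curves
(Proposition \ref{cone}). This covers all strata and all directions at once.

The convexity argument rests on tame inflation along one curve (Lemma
\ref{infl}). That lemma was stated by McDuff \cite{McD01} and Buse
\cite{Bus}. Their proofs assume that the symplectic normal bundle is
$J$-invariant. Chakravarthy, Payette and Pinsonnault \cite{CPP} removed the
assumption, using separate arguments according to the sign of the
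self-intersection and, in the positive case, a preliminary isotopy of the
form. We use the same kind of Thom form and logarithmic cutoff as these
papers, but on the \emph{metric} normal bundle. This bundle is always
$J$-invariant, and one estimate then handles all signs.

Repeating small inflations to move in a fixed direction is not a new idea:
see Li, Li and Wu \cite[Section 3]{LLW} for rational surfaces. The closest
earlier descriptions of the tame cone are Zhang's Nakai--Moishezon theorems
for almost K\"ahler structures with enough negative curves
\cite[Theorems 1.5 and 1.6]{ZhaCone}. The curves of Lemma \ref{curves} are
known from \cite{ZhaMod} and \cite{BL}, and we give a direct proof of their
existence. Apart from basic symplectic topology, the proof quotes only the
four standard facts listed in Section \ref{s:curves}.

\section{The symplectic cone and its chambers}

Regard $M$ as the complex blow-up of $\Sigma_g\times\CC P^1$ at a point, and
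identify $H^2(M)$ with $H_2(M)$. The only nonzero products of basis elements
are $B\cdot F=1$ and $E^2=-1$. The class $u$ and the canonical class are
\[
u=B+\mu F-cE,\qquad K=-2B+(2g-2)F+E.
\]
Put $E_1=E$ and $E_2=F-E$, so that $E_i^2=K\cdot E_i=-1$ and
$E_1\cdot E_2=1$. We index the section classes by their squares:
\[
S_{2k}=B+kF,\qquad S_{2k-1}=B+kF-E\qquad(k\in\ZZ).
\]
These are exactly the integral classes that pair to $1$ with one of
$E_1,E_2$ and to $0$ with the other. They satisfy
\begin{equation}\label{KS}
S_n^2=n,\qquad K\cdot S_n=2g-2-n.
\end{equation}
The areas $u\cdot S_{2k}=\mu+k$ and $u\cdot S_{2k-1}=\mu+k-c$ increase with
the index. For $u\in\Delta_m$ we have
\begin{equation}\label{chamber}
u\cdot S_n>0\iff n>-m.
\end{equation}
Finally, $S_n,E_1,E_2$ form a basis of $H^2(M;\RR)$, in which
\begin{equation}\label{expand}
\begin{aligned}
u&=S_{2k}+(\mu-k-c)\,E_1+(\mu-k)\,E_2\\
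 &=S_{2k-1}+(\mu-k+1-c)\,E_1+(\mu-k)\,E_2.
\end{aligned}
\end{equation}
For either parity of $n$, the coefficients of $E_1$ and $E_2$ are
$u\cdot S_{-n}$ and $u\cdot S_{-n-1}$, in some order.

\section{The homotopy fibration and the tame cone}

\subsection{Spaces of almost complex structures}

A $2$-form $\w$ \emph{tames} $J$ if $\w(v,Jv)>0$ for all $v\ne0$. The
\emph{tame cone} $\mK_J$ is the set of classes of closed forms taming $J$.
It is a convex cone.

Let $\mT$ be the space of symplectic forms on $M$ that can be joined to a
fixed K\"ahler form through symplectic forms. Let $\mT_u\subset\mT$ consist
of those in class $u$. Let $\mA$ and $\mA_u$ be the spaces of almost complex
structures tamed by some form in $\mT$ and in $\mT_u$, respectively. Both
are open in the $C^\infty$ topology, and every $J\in\mA$ has canonical class
$K$. Two closed forms taming the same $J$ are joined by a segment of such
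forms, so
\[
\mA_u=\{J\in\mA : u\in\mK_J\}.
\]

\begin{lma}[{McDuff \cite[Section 2.1]{McD01}}]\label{fib}
Let $\w\in\mT_u$ tame $J$. Then $G_\w$ has the weak homotopy type of the
homotopy fiber over $J$ of the map
\[
\Diff_0(M)\to\mA_u,\qquad\phi\mapsto\phi_*J.
\]
The resulting long exact sequence ends in an exact sequence of groups
$\pi_1\Diff_0(M)\to\pi_1\mA_u\to\pi_0G_\w\to1$.
\end{lma}

\begin{proof}
Tameness is open, and is convex in the form. A partition of unity therefore
gives a continuous map $s:\mA_u\to\mT_u$ such that $s(J')$ tames $J'$. Polar
decomposition gives a continuous map $j:\mT_u\to\mA_u$ with $j(\w')$
compatible with $\w'$. These maps are homotopy inverse. Indeed, $\w'$ and
$s(j(\w'))$ tame the same structure and are joined by a segment, while $J'$
is joined to $j(s(J'))$ by the standard contraction of the space of
$s(J')$-tame structures \cite[Section 2.5]{MS17}.

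Likewise, $\phi\mapsto s(\phi_*J)$ is linearly homotopic to
$\phi\mapsto\phi_*\w$. By Moser's argument, the latter map is a principal
$G_\w$-fibration over a path component of $\mT_u$.
\end{proof}

\subsection{Inflation along one curve}

A \emph{$J$-curve} is the image of a simple $J$-holomorphic map from a
closed connected Riemann surface. Its \emph{genus} is that of the surface.
We use the same letter for a curve and its class. In the rest of this
section, $(X,J)$ is any closed almost complex $4$-manifold with
$\mK_J\neq\emptyset$.

\begin{lma}\label{infl}
Let $Z$ be an embedded $J$-curve, let $a\in\mK_J$ and let $t\ge0$. If
$(a+tZ)\cdot Z>0$, then $a+tZ\in\mK_J$.
\end{lma}

\begin{proof}
Let $\w$ be a closed taming form in class $a$. Put
$\kappa=Z^2/(a\cdot Z)$, so that the hypothesis reads $1+t\kappa>0$.

The formula $|v|^2=\w(v,Jv)$ defines a $J$-invariant metric. The orthogonal
complement $p:N\to Z$ of $TZ$ is then a Hermitian line bundle, with $i=J$.
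Use the exponential map to identify a disc bundle in $N$ with a neighborhood
of $Z$, and let $r$ be the fiber norm. Put $\sigma=p^*(\w|_Z)$. Since
$\kappa\,\w|_Z$ represents $c_1(N)$, there is a unitary connection on $N$
whose angular form $\alpha$, normalized to have integral $1$ on the fiber
circles, satisfies $d\alpha=-\kappa\sigma$. Let $\nu:TN\to p^*N$ be the
vertical projection of this connection. Then
\[
2\pi r\,(dr\wedge\alpha)(v,w)=\langle i\nu(v),\nu(w)\rangle .
\]

At points of $Z$, the maps $dp$ and $\nu$ are the orthogonal projections
onto $TZ$ and $N$. Both are complex linear there, and in particular
$\sigma(v,Jv)=|dp(v)|^2$ there. By smoothness and compactness, there is a
constant $C$ such that, for unit vectors $v$ near $Z$,
\begin{equation}\label{est1}
-Cr\le\sigma(v,Jv)\le1+Cr,\qquad|\nu(Jv)-i\nu(v)|\le Cr.
\end{equation}
The second estimate gives
\begin{equation}\label{est2}
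2\pi r\,(dr\wedge\alpha)(v,Jv)\ \ge\ |\nu(v)|^2-Cr\,|\nu(v)|\ \ge\
-\tfrac14C^2r^2 .
\end{equation}

For small $\eps>0$, choose a smooth function $\chi(r)$ with $\chi=1$ near
$0$, with $\chi=0$ for $r\ge\eps$, and with $0\le-r\chi'\le\eps$. This is
possible because $\int_0^\eps dr/r=\infty$. The form
\[
\tau=-d(\chi\alpha)=-\chi'\,dr\wedge\alpha+\kappa\chi\,\sigma
\]
extends smoothly across $Z$, and by zero to the rest of $X$. It is closed
and has integral $1$ on each fiber, so it is Poincar\'e dual to $Z$. By
\eqref{est1} and \eqref{est2}, every unit vector $v$ satisfies
\[
\tau(v,Jv)\ \ge\ -\frac{C^2\eps}{8\pi}+\min(\kappa,0)-|\kappa|C\eps .
\]
Here $C$ does not depend on $\eps$, and $1+t\min(\kappa,0)>0$. Hence
$\w+t\tau$ tames $J$ when $\eps$ is small.
\end{proof}

\subsection{Inflation along several curves}

\begin{prp}\label{cone}
Let $Z_1,\dots,Z_l$ be embedded $J$-curves whose classes span $H^2(X;\RR)$.
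If $u=\sum x_jZ_j$ with $x_j>0$ and $u\cdot Z_j>0$ for all $j$, then
$u\in\mK_J$.
\end{prp}

\begin{proof}
Take $a\in\mK_J$, scaled to be so small that $u-a=\sum y_jZ_j$ with all
$y_j>0$. Put $a_s=(1-s)a+su$. Both $a$ and $u$ are positive on each $Z_j$,
so there is $\delta>0$ with $a_s\cdot Z_j\ge\delta$ for all $j$ and all
$s\in[0,1]$. Fix a positive integer $L$ with $l\,y_j|Z_j^2|/L<\delta$ for
all $j$.

Suppose that $a_s\in\mK_J$ for some $s\in[0,1]$. By Lemma \ref{infl}, each
of the $l$ classes $a_s+(l\,y_j/L)Z_j$ lies in $\mK_J$. So does their
average, which is $a_{s+1/L}$. Starting from $a_0=a$, we reach $a_1=u$ in
$L$ steps.
\end{proof}

\section{Stability of the spaces \texorpdfstring{$\mA_u$}{A(u)}}

\subsection{Curves}\label{s:curves}

We use the following standard facts about structures $J\in\mA$. Call a class
\emph{effective} if it is a sum of classes of $J$-curves, with repetitions
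allowed.

\begin{enumerate}
\item[(F1)] Distinct $J$-curves have nonnegative intersection number. A
$J$-curve $Z$ of genus $h$ satisfies $2h-2\le Z^2+K\cdot Z$, with equality
exactly when it is embedded \cite[Section 2.6]{MS12}.

\item[(F2)] Each of $E_1,E_2$ is a sum of classes of $J$-curves of genus
zero. This follows from Gromov compactness, since the class of an
exceptional sphere has genus zero Gromov--Witten invariant $1$ for every
form in $\mT$ \cite[Section 7.1]{MS12}.

\item[(F3)] A class $A$ with Seiberg--Witten invariant $\SW(A)\ne0$ is
effective \cite{Tau,LL99}. If $A^2-K\cdot A\ge0$, then
$|\SW(A)-\SW(K-A)|=|1+A\cdot F|^g$ \cite{LLwall}. See
\cite[Section 2.4]{ZhaMod} for these statements in this form.

\item[(F4)] The \emph{index} of a $J$-curve $Z$ of genus $h$ is
$2h-2-2K\cdot Z$. Every continuous map $D^k\to\mA$ can be approximated by
maps whose values admit no curves of index less than $-k$. This is
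parametric transversality for simple curves \cite[Chapter 4]{Wen}. It is
local in the parameter, so no common taming form is needed.
\end{enumerate}

\begin{lma}\label{curves}
Let $J\in\mA$.
\begin{enumerate}
\item The classes $E_1$ and $E_2$ contain embedded $J$-curves.
\item Every $J$-curve in a class $S_n$ is embedded and has genus $g$.
\item There is a $J$-curve in some class $S_n$ with $n\le g-1$.
\end{enumerate}
\end{lma}

\begin{proof}
The projection $M\to\Sigma_g$ has degree $Z\cdot F$ on a curve $Z$. Suppose
first that $Z\cdot F=0$, so that $Z=xE_1+yE_2$ with $x,y\in\ZZ$. A taming
form is positive on $Z$, and by (F2) on $E_1$ and $E_2$. Hence one of $x,y$
is positive, say $x\ge1$; the other case is symmetric. By (F1),
\[
2\ \ge\ -Z^2-K\cdot Z\ =\ (x-y)(x-y-1)+2x .
\]
The product of two consecutive integers is nonnegative. So $x=1$ and
$y\in\{0,1\}$, and equality holds. We have shown:
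\begin{equation}\label{vertical}
Z\cdot F=0\ \Longrightarrow\
Z\text{ is an embedded sphere in class }E_1,\ E_2\text{ or }E_1+E_2 .
\end{equation}

(1) Since $\pi_2(\Sigma_g)=0$, statement \eqref{vertical} applies to every
curve of genus zero. The sums in (F2) therefore have a single term, which is
embedded.

(2) A curve of genus $h$ in class $S_n$ maps to $\Sigma_g$ with degree one,
so $h\ge g$. By \eqref{KS}, $S_n^2+K\cdot S_n=2g-2$. Now (F1) shows that
$h=g$ and that the curve is embedded.

(3) Any curve other than the two spheres in (1) pairs nonnegatively with
$E_1$ and $E_2$. Hence $Z\cdot F\ge0$ for every curve $Z$. Put $A=S_{g-1}$,
so that $A^2-K\cdot A=0$. Since $(K-A)\cdot F=-3$, the class $K-A$ is not
effective. By (F3), $\SW(K-A)=0$, so $|\SW(A)|=2^g$ and $A$ is effective.

Write $A$ as a sum of curves. Exactly one term $Z$ has $Z\cdot F=1$, and the
others have degree zero. The nonnegative integers $Z\cdot E_1$ and
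$Z\cdot E_2$ add up to $1$, so $Z=S_n$ for some $n$. By \eqref{vertical},
$A-S_n=xE_1+yE_2$ with $x,y\ge0$. Pairing with $-K$ gives $g-1-n=x+y\ge0$.
\end{proof}

\subsection{Description of \texorpdfstring{$\mA_u$}{A(u)}}

\begin{prp}\label{Au}
If $u\in\Delta_m$ and $m\ge g+1$, then
\[
\mA_u=\{J\in\mA:\text{there is no $J$-curve in any class $S_n$ with }
n\le-m\}.
\]
\end{prp}

\begin{proof}
A taming form is positive on curves, so the inclusion $\subset$ follows from
\eqref{chamber}.

Conversely, let $J$ belong to the right-hand side. Lemma \ref{curves} gives
embedded curves in classes $E_1$, $E_2$ and $S_n$, where $-m<n\le g-1$. The
class $u$ is positive on all three. Since $-n-1\ge-g>-m$, both
$u\cdot S_{-n}$ and $u\cdot S_{-n-1}$ are positive. By \eqref{expand}, $u$
is thus a positive combination of the three classes. Proposition \ref{cone}
gives $u\in\mK_J$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

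By Proposition \ref{Au} we have $\mA_u\subset\mA_{u'}$, with equality if
$m=m'$. Put $d=2(m+g-1)$. By Lemma \ref{curves}(2) and \eqref{KS}, a curve
in class $S_n$ has index $2(n+1-g)$, which is at most $-d$ when $n\le-m$. So
(F4) and Proposition \ref{Au} show that, for $k<d$, every map $D^k\to\mA$
can be approximated by maps into $\mA_u$.

The case $k=0$ shows that $\mA_u$ is nonempty. Choose $J\in\mA_u$, and forms
$\w\in\mT_u$ and $\w'\in\mT_{u'}$ taming it. Lemma \ref{fib} gives a map of
homotopy fibrations
\[
\begin{array}{ccccc}
G_\w&\longrightarrow&\Diff_0(M)&\longrightarrow&\mA_u\\
\downarrow&&\|&&\downarrow\\
G_{\w'}&\longrightarrow&\Diff_0(M)&\longrightarrow&\mA_{u'}
\end{array}
\]
in which both maps out of $\Diff_0(M)$ are $\phi\mapsto\phi_*J$. If $m=m'$,
the two homotopy fibers are the same space. This proves (1).

For (2), let $f:(D^k,\partial D^k)\to(\mA_{u'},\mA_u)$ be a map with $k<d$.
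Both spaces are open, so a close approximation of $f$ is homotopic to $f$ as
a map of pairs. We may take the approximation to land in $\mA_u$. Thus the
pair $(\mA_{u'},\mA_u)$ is $(d-1)$-connected, and
$\pi_k(\mA_u)\to\pi_k(\mA_{u'})$ is bijective for $k\le d-2$. The five lemma
gives $\pi_i(G_\w)\cong\pi_i(G_{\w'})$ for $1\le i\le d-3=2m+2g-5$.

In both parts, the isomorphism of the groups $\pi_0$ holds because they are
the cokernels of the maps from $\pi_1\Diff_0(M)$ to
$\pi_1\mA_u\cong\pi_1\mA_{u'}$. \qed

\begin{proof}[Proof of Corollary \ref{BLthm}]
We may assume $\mu\ge g$, since otherwise the range in (2) is empty. Let
$u\in\Delta_m$. We have
$u\cdot S_{1-2\lfloor\mu\rfloor}=\mu-\lfloor\mu\rfloor+1-c>0$, so
\eqref{chamber} gives
\[
m\ge2\lfloor\mu\rfloor\ge2g\ge g+1 .
\]
Part (1) follows from Theorem \ref{main}(1). In part (2), $u'$ lies in some
$\Delta_{m'}$ with $m'\ge m$. Theorem \ref{main}(2) then suffices, because
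\[
2m+2g-5\ \ge\ 4\lfloor\mu\rfloor+2g-5\ >\ 2\lfloor\mu\rfloor-2g .
\qedhere
\]
\end{proof}

\section{The colimit and a concluding remark}

Fix $J\in\mA_u$ for some $u\in\Delta_{g+1}$. Let $G_\infty$ be the homotopy
fiber over $J$ of the map $\Diff_0(M)\to\mA$, $\phi\mapsto\phi_*J$.

\begin{cor}
For every $c$, the space $G_\infty$ is the homotopy colimit of the groups
$G_{[\mu,1,c]}$ as $\mu\to\infty$. If $u\in\Delta_m$ and $m\ge g+1$, then
$\pi_i(G_u)\cong\pi_i(G_\infty)$ for $i\le2m+2g-5$.
\end{cor}

\begin{proof}
Any form in $\mT$ is positive on $F=E_1+E_2$, hence negative on $S_n$ for
$n\ll0$. By Proposition \ref{Au}, the open sets $\mA_u$ therefore increase
to $\mA$ as $m\to\infty$. Their homotopy fibers are open subsets of
$G_\infty$ that increase to $G_\infty$. For the last statement, repeat the
proof of Theorem \ref{main}(2) with $\mA$ in place of $\mA_{u'}$.
\end{proof}

\begin{rmk}
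Buse and Li also identify the colimit with a group of fiber-preserving
diffeomorphisms, and state that it is disconnected for $g>1$
\cite[Theorem 1.3 and Corollary 1.4]{BL}. These assertions lie outside the
stability theorem, and we neither use nor prove them. The argument given for
disconnectedness appears to need another look, because it uses a loop of
fibrations whose singular fiber travels around an essential loop in
$\Sigma_g$. A loop of embedded spheres in class $E$ must lift to a loop in
the universal cover of $M$. Indeed, the two ends of the lift are homotopic,
so they have intersection number $-1$, whereas distinct lifts of one sphere
are disjoint.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ALLP} S. Anjos, J. Li, T.-J. Li and M. Pinsonnault,
\emph{Stability of the symplectomorphism groups of rational surfaces},
Math. Ann. (2023); arXiv:1911.00961.

\bibitem{Bus} O. Buse, \emph{Negative inflation and stability in
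symplectomorphism groups of ruled surfaces}, J. Symplectic Geom. \textbf{9}
(2011), 147--160.

\bibitem{BL} O. Buse and J. Li, \emph{Symplectic isotopy on non-minimal
ruled surfaces}, arXiv:2010.04616.

\bibitem{BL2} O. Buse and J. Li, \emph{Chambers in the symplectic cone and
stability of symplectomorphism group for ruled surface}, arXiv:2202.06795.

\bibitem{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault,
\emph{$J$-tamed inflation via tame to compatible deformations},
arXiv:2403.19110.

\bibitem{Kro} P. Kronheimer, \emph{Some non-trivial families of symplectic
structures}, preprint.

\bibitem{LLW} J. Li, T.-J. Li and W. Wu, \emph{Symplectic Torelli groups of
rational surfaces}, arXiv:2212.01873.

\bibitem{LLruled} T.-J. Li and A. Liu, \emph{Symplectic structure on ruled
surfaces and a generalized adjunction formula}, Math. Res. Lett. \textbf{2}
(1995), 453--471.

\bibitem{LLwall} T.-J. Li and A. Liu, \emph{General wall crossing formula},
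Math. Res. Lett. \textbf{2} (1995), 797--810.

\bibitem{LL99} T.-J. Li and A. Liu, \emph{The equivalence between SW and Gr
in the case where $b^+=1$}, Internat. Math. Res. Notices (1999), 335--345.

\bibitem{LL01} T.-J. Li and A. Liu, \emph{Uniqueness of symplectic canonical
class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$},
J. Differential Geom. \textbf{58} (2001), 331--370.

\bibitem{LZ} T.-J. Li and W. Zhang, \emph{Comparing tamed and compatible
symplectic cones and cohomological properties of almost complex manifolds},
Comm. Anal. Geom. \textbf{17} (2009), 651--683.

\bibitem{McD98} D. McDuff, \emph{From symplectic deformation to isotopy},
in Topics in symplectic $4$-manifolds, International Press, 1998;
arXiv:dg-ga/9606004.

\bibitem{McD01} D. McDuff, \emph{Symplectomorphism groups and almost complex
structures}, in Essays on geometry and related topics, Monogr. Enseign.
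Math. \textbf{38} (2001); arXiv:math/0010274.

\bibitem{MS12} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MS17} D. McDuff and D. Salamon, \emph{Introduction to symplectic
topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem{Tau} C. H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from
the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math.
Soc. \textbf{9} (1996), 845--918.

\bibitem{Wen} C. Wendl, \emph{Lectures on holomorphic curves in symplectic
and contact geometry}, version 3.3, 2015.

\bibitem{ZhaCone} W. Zhang, \emph{The curve cone of almost complex
$4$-manifolds}, Proc. Lond. Math. Soc. \textbf{115} (2017);
arXiv:1501.06744.

\bibitem{ZhaMod} W. Zhang, \emph{Moduli space of $J$-holomorphic
subvarieties}, Selecta Math. \textbf{27} (2021); arXiv:1601.07855.

\end{thebibliography}

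\end{document}
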